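# Balanced truncation is near-optimal: sharp logarithmic error bounds and convergence without nuclearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** No model of order $r$ approximates a stable linear system with $\mathcal H_\infty$ error below the Hankel singular value $\sigma_{r+1}$. The classical guarantee for balanced truncation is $2\sum_{j>r}\sigma_j$, which can be far larger, and is infinite for some of the simplest delay systems. We bound the error by $\sigma_{r+1}$ times two logarithms, one of a conditioning parameter and one involving the singular value gap. This product is the exact order of the worst-case suboptimality. We deduce convergence theorems for non-nuclear systems, and show that the decay $\sigma_j=o(1/j)$ is a sharp threshold. The proof uses an identity with a complex spectral parameter, related to the sum-and-difference energy argument of Redmann.

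## 1. The problem and previous results

Let $h\in L^1(0,\infty)$ be a matrix-valued impulse response with Laplace transform $G$. Its Hankel operator
$$(H_hf)(\tau)=\int_0^\infty h(\tau+\theta)f(\theta)\,d\theta$$
has norm at most $\|h\|_1$ on every $L^p$ and is compact on $L^2$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be its singular values, with orthonormal Schmidt vectors $H_hv_j=\sigma_jw_j$.

The $L^p$ norms of kernels use the Frobenius norm pointwise. We write $\|G\|_\infty$ for the supremum of the spectral norm over $\operatorname{Re}s>0$. The symbol $\lesssim$ hides only absolute constants.

Put $\sigma_0=\infty$, and call $r\ge0$ *admissible* if $\sigma_r>\sigma_{r+1}>0$. The *balanced truncation* of order $r$ is $G_r(s)=C_r(s-A_r)^{-1}B_r$, where [4, 7]
$$(A_r)_{ij}=\int_0^\infty w_i^*w_j',\qquad (B_r)_i=\int_0^\infty w_i^*h,\qquad (C_r)_j=w_j(0),\qquad i,j\le r.\tag{1}$$
It depends only on the span of $w_1,\dots,w_r$, and $G_0=0$.

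If $G$ is rational of degree $n$, it has a balanced realization $(A,B,C)$:
$$A\Sigma+\Sigma A^*+BB^*=0,\qquad A^*\Sigma+\Sigma A+C^*C=0,\qquad\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n).\tag{2}$$
Then (1) is similar to the usual truncation $(A_{11},B_1,C_1)$, and $A_{11}$ is Hurwitz [11].

Let $E_r$ be the infimum of $\|G-\widetilde G\|_\infty$ over stable rational $\widetilde G$ of degree at most $r$. The best general a priori estimate I know is
$$\sigma_{r+1}\le E_r\le\|G-G_r\|_\infty\le2\sum_{j>r}\sigma_j,\tag{3}$$
where repeated values need only be counted once.

* For rational $G$, the upper bound is due to Enns [2] and Glover [3].
* For nuclear systems, meaning $\sum\sigma_j<\infty$, it is due to Glover, Curtain and Partington [4] under extra assumptions, and to Guiver and Opmeer [7] in general. It is still the bound used in current work [13].
* Lower bounds and cases of equality are given in [10, 14].
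* For certain delay systems, optimal rates of rational approximation are known [5, 6].

This theory leaves two basic questions open.

1. **How far from optimal is balanced truncation?** Estimate (3) gives only the factor $2(n-r)$.
2. **Does it converge without nuclearity?** Already for $G(s)=e^{-s}/(s+1)$, the upper bound in (3) is infinite for every $r$.

## 2. New results

Define the gap
$$\delta_r=\min\{1,\log(\sigma_r/\sigma_{r+1})\}.$$
For a kernel $g$, put $N(g)=(\|g\|_2\,\|\tau g\|_2)^{1/2}$. When $\sigma_{r+1}>0$, define
$$K_r=\frac2{\sigma_{r+1}}\inf\Big\{N(g):\ \|h-g\|_1<\tfrac12\sigma_{r+1}\Big\}.$$
This is finite for every $h\in L^1$, and $K_r\le2N(h)/\sigma_{r+1}$. For rational $G$, let $\varkappa$ be the ratio of the largest to the smallest distance of a pole from the imaginary axis.

**Theorem 1.** *Let $h\in L^1$ and let $r$ be admissible. Take $K=K_r$. If $G$ is rational of degree $n$, one may instead take $K=n\varkappa$. Then*
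$$\|G-G_r\|_\infty\lesssim\sigma_{r+1}\,\log\frac2{\delta_r}\,\log\frac{2K}{\delta_r},\tag{4}$$
$$\|G-G_r\|_\infty\lesssim\sigma_{r+1}\,(r+\log2K).\tag{5}$$

The constants do not depend on the numbers of states, inputs or outputs. A small gap can always be avoided by truncating earlier. Let $k(r)$ be the largest $k\le r$ with $\delta_k\ge(r+1)^{-2}$. It exists because $\delta_0=1$.

**Corollary 2.** *For every $r$ with $\sigma_{r+1}>0$, and $K$ as in Theorem 1,*
$$\|G-G_{k(r)}\|_\infty\lesssim\log(r+2)\,\log(2K)\,\sigma_{r+1}.$$

Thus the suboptimality factor $2(n-r)$ improves to $O(\log(r+2)\log(2n\varkappa))$.

**Theorem 3 (sharpness).**

*(a) Let $0<\delta\le e^{-12}$ and $K\ge1/\delta$. There are a real scalar rational $G$ and an admissible $r$ with $\delta_r\ge\delta$, $K_r\le K$, $n\varkappa\le K$ and*
$$\|G-G_r\|_\infty\ge\tfrac1{600}\log(1/\delta)\,\log K\cdot E_r .$$

*(b) For each $r\ge1$ there is a real scalar $G$ of degree $2r$, with $\varkappa\le e$ and $r$ admissible, such that $\|G-G_r\|_\infty\ge(r/3)E_r$.*

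In the range of (a), the worst-case ratio $\|G-G_r\|_\infty/E_r$ therefore has exact order $\log(1/\delta)\log K$.

Call $h\in L^1$ *tame* if $h\in L^p$ for some $p>1$ and $\tau^\alpha h\in L^1$ for some $\alpha>0$.

**Theorem 4 (convergence).** *In (a) and (b), let $h$ be tame and $G$ irrational.*

*(a) $\|G-G_{k(r)}\|_\infty=O\big(\sigma_{r+1}\log^2(1/\sigma_{r+1})\big)\to0$ as $r\to\infty$.*

*(b) If $j\sigma_j$ has a finite limit, in particular if $\sigma_j=o(1/j)$, then $\|G-G_r\|_\infty\to0$ along all admissible orders.*

*(c) There is a tame real scalar $h$ with $\sigma_j\le6/j$ for all $j$ such that $\|G-G_r\|_\infty>1/5$ for infinitely many admissible $r$.*

For example, let $G(s)=e^{-sT}f(s)$ with $T>0$, where $f$ is scalar, stable and rational and $sf(s)\to a\neq0$ at infinity. Then $j\sigma_j\to|a|T/\pi$ by [5], so $G$ is not nuclear. Its balanced truncations nevertheless converge. At the orders $k(r)$ the error is $O(r^{-1}\log^2r)$, while no method can do better than order $r^{-1}$.

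**Method and credit.** Redmann [12] bounds a reduction error by measuring the difference of the full and reduced states with the weight $\Sigma$, and their sum with the weight $\Sigma^{-1}$. The two remainders involve only discarded coordinates. They are proportional when a single singular value is discarded, and iteration gives the tail sum. Related energy arguments appear in [15].

Our energy identity contains a weight that interpolates between $\Sigma^{-1}$ and a multiple of $\Sigma$. The analogous remainders agree however many singular values are discarded. Continuing the interpolation parameter into the complex plane turns the error estimate into a problem of potential theory.

The function $\Psi$ below is analogous to a Jost solution in inverse scattering [16]. For $r=0$, (4) is a logarithmic $L^\infty$–BMO inequality of a known type [8].

## 3. An energy identity with a spectral parameter

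In Sections 3 and 4, $G$ is rational and balanced, $r$ is admissible, and $\omega\in\mathbb R$ is fixed. Put
$$\mathcal A=\operatorname{diag}(A-i\omega,\ A^*+i\omega),\qquad\mathcal B=\operatorname{diag}(B,C^*),\qquad S=\operatorname{diag}(\Sigma,\Sigma),\qquad J=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
The matrix $M=SJ=JS$ is Hermitian with eigenvalues $\pm\sigma_j$. Define
$$R(\zeta)=(\zeta J-S)^{-1}=J(\zeta-M)^{-1},$$
and write $F^\sim(\zeta)=F(-\bar\zeta)^*$. For $\zeta=i\lambda$, both diagonal blocks of $-R$ equal $(\Sigma+\lambda^2\Sigma^{-1})^{-1}$. This is the interpolating weight.

**Lemma 5.** *For $i=1,2$, let constant matrices satisfy $\mathcal AX_i+\mathcal BU_i=W_i$, and put $Y_i=U_i+\mathcal B^*RX_i$. Then*
$$Y_1^\sim Y_2=U_1^*U_2+W_1^*RX_2+X_1^*R^\sim W_2 .$$

*Proof.* We have $\mathcal AJ=J\mathcal A^*$, and (2) gives $\mathcal AS+S\mathcal A^*=-\mathcal{BB}^*$. Hence
$$\mathcal{BB}^*=\mathcal A(\zeta J-S)+(-\zeta J-S)\mathcal A^*.$$
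It follows that $R^\sim\mathcal{BB}^*R=R^\sim\mathcal A+\mathcal A^*R$. Expand $Y_1^\sim Y_2$ and substitute. ∎

Let $\Pi$ be the projection onto the first $r$ coordinates in both copies of $\mathbb C^n$. It commutes with $R$. Define the full and reduced states $X$ and $Z=\Pi Z$ by
$$\mathcal AX+\mathcal B=0,\qquad\Pi(\mathcal AZ+\mathcal B)=0.$$
They exist because $A$ and $A_{11}$ are Hurwitz. The residual $W=\mathcal AZ+\mathcal B$ satisfies $\Pi W=0$, so $W^*RZ=0$. Set
$$\Psi=I+\mathcal B^*RX,\qquad\Psi_r=I+\mathcal B^*RZ,\qquad D=W^*RX.$$

Applied to the difference $X-Z$ and the sum $X+Z$, Lemma 5 gives
$$(\Psi-\Psi_r)^\sim(\Psi-\Psi_r)=-(D+D^\sim),\qquad(\Psi+\Psi_r)^\sim(\Psi+\Psi_r)=4I+(D+D^\sim).$$
These correspond to the two energy balances of [12], now with the same remainder. Below we apply Lemma 5 directly to the full and reduced states.

**Proposition 6.** *The functions $\Psi$, $\Psi_r$ and $\Phi=\Psi_r^{-1}\Psi$ satisfy $F^{-1}=F^\sim$, so they are unitary on $i\mathbb R$. Moreover:*

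1. *$\Psi_r^{\pm1}$ have at most simple poles, all among the points $\pm\sigma_j$ with $j\le r$.*
2. *$\Phi^{\pm1}$ have at most simple poles, all among the points $\pm\sigma_j$ with $j>r$.*
3. *With $E=G(i\omega)-G_r(i\omega)$,*
$$\Phi(\zeta)=I+\frac1\zeta\begin{pmatrix}0&E^*\\E&0\end{pmatrix}+O(|\zeta|^{-2}).$$

*Proof.* Apply Lemma 5 to the triples $(X,I,0)$ and $(Z,I,W)$. This gives
$$\Psi^\sim\Psi=I,\qquad\Psi_r^\sim\Psi_r=I,\qquad\Psi_r^\sim\Psi=I+W^*RX.$$
Statements 1 and 2 follow from $Z=\Pi Z$ and $W=(I-\Pi)W$. For statement 3, use $R=J/\zeta+O(|\zeta|^{-2})$ and
$$\mathcal B^*JX=\begin{pmatrix}0&G(i\omega)^*\\G(i\omega)&0\end{pmatrix},$$
together with the same formula for $Z$ and $G_r$. ∎

## 4. A polynomial bound for $\Psi$

Only the logarithm of the next bound will matter. First, splitting the integral at $\|\tau g\|_2/\|g\|_2$ and using Cauchy–Schwarz gives
$$\|g\|_1\le2N(g).$$
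Also $\|H_g\|_{\rm HS}^2=\int\tau|g|^2\le N(g)^2$. If $\|h-g\|_1<\sigma_{r+1}/2$, then $H_g$ has at least $r+1$ singular values above $\sigma_{r+1}/2$. Hence, for every $h\in L^1$ and either choice of $K$,
$$K\ge\sqrt{r+1}.\tag{6}$$

**Lemma 7.** *If $\zeta=|\zeta|e^{iq}$ is not real and $|\zeta|\ge\sigma_{r+1}$, then $\|\Psi(\zeta)^{\pm1}\|\le8K^2/|\sin q|$.*

*Proof.* Since $\Psi^{-1}=\Psi^\sim$, it suffices to bound $\Psi$.

*Case $K=n\varkappa$.* Let $\alpha_-$ and $\alpha_+$ be the smallest and largest distances of a pole from $i\mathbb R$, and put $A_\omega=A-i\omega$. By (2),
$$\|\Sigma^{-1/2}B\|_F^2=-2\operatorname{Re}\operatorname{tr}A\le2n\alpha_+,\qquad\|\Sigma^{-1/2}A_\omega^{-1}B\|_F^2=-2\operatorname{Re}\operatorname{tr}A_\omega^{-1}\le2n/\alpha_-.$$
The same estimates hold for the dual blocks. Now
$$\Psi-I=(S^{-1/2}\mathcal B)^*\,M(\zeta-M)^{-1}\,S^{-1/2}X,$$
and $|\zeta-t|\ge|t||\sin q|$ for real $t$. Thus $\|\Psi\|\le1+2n\sqrt\varkappa/|\sin q|$, which is enough.

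*Case $K=K_r$.* For a kernel $g$, let $\widehat H_g$ be the self-adjoint Hankel operator with kernel $\left(\begin{smallmatrix}0&g^*\\g&0\end{smallmatrix}\right)$. Put $\mathcal A_0=\operatorname{diag}(A,A^*)$ and
$$(\mathcal Ox)(\tau)=\mathcal B^*Je^{\mathcal A_0\tau}x,\qquad\mathcal Cf=\int_0^\infty e^{\mathcal A_0\theta}\mathcal Bf(\theta)\,d\theta.$$
Then $\mathcal{OC}=\widehat H_h$ and $\mathcal{CO}=M$. On both $L^2$ and $L^\infty$, therefore,
$$T:=(\zeta-\widehat H_h)^{-1}=\zeta^{-1}\big(I+\mathcal O(\zeta-M)^{-1}\mathcal C\big).$$
Let $e_\omega(\theta)=\operatorname{diag}(e^{-i\omega\theta}I,e^{i\omega\theta}I)$. Then $X=\mathcal Ce_\omega$, so $\Psi(\zeta)$ is the value at $0$ of the continuous function $\zeta Te_\omega$. Consequently
$$\|\Psi(\zeta)\|\le|\zeta|\,\|T\|_{\infty\to\infty}.$$

Take $g$ with $\|h-g\|_1<\sigma_{r+1}/2$ and $N(g)<\infty$. The operator $T_1=(\zeta-\widehat H_{h-g})^{-1}$ satisfies $\|T_1\|_{\infty\to\infty}\le2/|\zeta|$, and
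$$T=T_1+T_1\widehat H_gT_1+T_1\widehat H_gT\widehat H_gT_1 .$$
We have
$$\|\widehat H_g\|_{\infty\to\infty}\le2N(g),\quad\|\widehat H_g\|_{2\to\infty}\le\|g\|_2,\quad\|\widehat H_g\|_{\infty\to2}\le2\|\tau g\|_2,\quad\|T\|_{2\to2}\le\frac1{|\operatorname{Im}\zeta|}.$$
The third estimate is Hardy's inequality $\|\int_\tau^\infty|g|\,\|_2\le2\|\tau g\|_2$. Hence
$$\|\Psi\|\le2+\frac{8N(g)}{|\zeta|}+\frac{8N(g)^2}{|\zeta||\operatorname{Im}\zeta|}\le\frac{2\,(1+2N(g)/\sigma_{r+1})^2}{|\sin q|}.$$
Take the infimum over $g$ and use $K_r\ge1$. ∎

## 5. A two-slit lemma

We control the product $\Psi=\Psi_r\Phi$, but need information about the factor $\Phi$. The separation of the poles supplies it.

**Lemma 8.** *Let $0<\delta\le1$. Let $u$ be smooth and subharmonic on $\mathbb C\setminus[-1,1]$. Let $v$ be smooth and subharmonic off $\{t\in\mathbb R:|t|\ge e^\delta\}$. Suppose that:*

* *$u$ and $v$ vanish on the imaginary axis, where defined;*
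* *near infinity, $u$ is a smooth function of $1/\zeta$, with $u=\varepsilon\operatorname{Re}(1/\zeta)+O(|\zeta|^{-2})$;*
* *$|u-v|\le\ell(q)$ whenever $\zeta=|\zeta|e^{iq}$, $|\zeta|\ge1$ and $0<|q|<\pi/2$.*

*Then*
$$\varepsilon\lesssim\int_{-\pi/2}^{\pi/2}\frac{\ell(q)}{\sqrt{\delta^2+q^2}}\,dq.$$

*Proof.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. On the closed right half-plane write $\zeta=e^{x+iq}$, and put
$$\rho(q)=\sqrt{\delta^2+q^2}<2,\qquad\phi=\chi\big(x/\rho(q)\big)\operatorname{Re}\zeta,\qquad\tilde\phi=\operatorname{Re}\zeta-\phi.$$
Both $\phi$ and $\tilde\phi$ are smooth and nonnegative, and vanish on $i\mathbb R$. The support of $\phi$ is bounded and meets the real axis only within $[0,e^{2\delta/3}]$. The function $\tilde\phi$ vanishes for $|\zeta|\le e^{\delta/3}$.

All area integrals below are over the right half-plane. Green's formula gives
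$$\int v\,\Delta\phi=\int\phi\,\Delta v\ge0.$$
Next apply Green's formula to $u$ and $\tilde\phi$ on a large half-disc. The imaginary axis contributes nothing. The integral of $\tilde\phi\,\partial_nu-u\,\partial_n\tilde\phi$ over the arc tends to
$$-2\varepsilon\int_{-\pi/2}^{\pi/2}\cos^2q\,dq=-\pi\varepsilon.$$
Since $\tilde\phi\,\Delta u\ge0$ and $\Delta\tilde\phi=-\Delta\phi$, we obtain $\pi\varepsilon\le-\int u\,\Delta\phi$. Adding the two inequalities gives
$$\pi\varepsilon\le\int(v-u)\,\Delta\phi.$$

By conformal invariance, we may compute this integral and its Laplacian in the coordinates $(x,q)$. There $\phi=e^x\cos q\;\chi(x/\rho)$, and $\Delta\phi$ is supported in the set $\rho/3\le x\le2\rho/3$. Because $|\rho'|\le1$ and $0\le\rho''\le1/\rho$, the first and second derivatives of $x/\rho$ on this set are $O(\rho^{-1})$ and $O(\rho^{-2})$ respectively. Also $1\le e^x\le e^{4/3}$. Thus $|\Delta\phi|\lesssim\rho^{-2}$. Integration in $x$, over an interval of length $\rho/3$, finishes the proof. ∎

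## 6. Proof of the upper bounds

### Rational systems

Rescale $G$ so that $\sigma_{r+1}=1$. This changes neither $K$ nor $\delta_r$. Fix $\omega$. The Hermitian matrix in Proposition 6(3) has a unit eigenvector $\xi$ with eigenvalue $\varepsilon=\|G(i\omega)-G_r(i\omega)\|$. Put
$$u=\log\|\xi^*\Phi\|,\qquad v=\log\|\xi^*\Psi_r^{-1}\|.$$
The logarithm of the Euclidean norm of a nonvanishing holomorphic vector function is smooth and subharmonic. Since $\xi^*\Phi=(\xi^*\Psi_r^{-1})\Psi$, Lemma 7 gives
$$|u-v|\le\ell(q):=\log(13K^2/|q|)\qquad(|\zeta|\ge1,\ 0<|q|<\pi/2).$$
Proposition 6 gives the remaining hypotheses of Lemma 8 with $\delta=\delta_r$. Splitting the integral at $q=\delta$, we get
$$\varepsilon\lesssim1+\log\frac{13K^2}\delta+\log\frac{13K^2}\delta\,\log\frac\pi{2\delta}.$$
This is uniform in $\omega$ and proves (4).

For (5), note that $\Psi_r^{\pm1}\prod_{j\le r}\frac{\zeta-\sigma_j}{\zeta+\sigma_j}$ is bounded and holomorphic in the right half-plane, and unitary on its boundary. By the maximum principle,
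$$\|\Psi_r^{\pm1}\|\le\prod_{j\le r}\Big|\frac{\zeta+\sigma_j}{\zeta-\sigma_j}\Big|\le\Big(\frac3{|\sin q|}\Big)^r.$$
Hence $|u|\le\ell(q)+r\log(3/|\sin q|)$. Lemma 8, applied to the pair $(u,0)$ with $\delta=1$, gives (5).

### Passage to general $h$

The regularity and convergence of Schmidt vectors used here go back to [1, 4, 7]. We include a proof to show that nuclearity is not needed.

**Lemma 9.** *Let $h^\nu\to h$ in $L^1$, and let $r$ be admissible for $h$. Then $r$ is admissible for $h^\nu$ for large $\nu$. Along a subsequence, $G_r^\nu(s)\to G_r(s)$ for all but finitely many $s$. Consequently*
$$\|G-G_r\|_\infty\le\liminf_\nu\|G^\nu-G^\nu_r\|_\infty.$$

*Proof.* For $g\in L^1$ and $f\in W^{1,1}(0,\infty)$, integration by parts and density give
$$(H_gf)'=-gf(0)-H_gf'.\tag{7}$$
Thus $\widehat H_g$ has norm at most $2\|g\|_1$ on $W^{1,1}$.

The Hankel operators converge in norm on $L^2$. So their singular values converge, and admissibility persists. Let $j\le r$ and $f_j=(v_j,w_j)$, so that $\widehat H_hf_j=\sigma_jf_j$. Choose $g\in C_c^\infty$ with $2\|h-g\|_1<\sigma_r$. Then
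$$f_j=(\sigma_j-\widehat H_{h-g})^{-1}\widehat H_gf_j.\tag{8}$$
Here $\widehat H_g$ maps $L^2$ boundedly into $W^{1,1}$, and the Neumann series for the inverse converges on both spaces. Hence $f_j\in W^{1,1}$, and (1) is well defined.

Pass to a subsequence along which each $f_j^\nu$ converges weakly in $L^2$. The eigenvalue equation and compactness make the convergence strong. The limits form a system of the first $r$ Schmidt pairs of $H_h$. Formula (8) for $h^\nu$, with the same $g$, gives convergence in $W^{1,1}$, and hence uniformly. So the matrices (1) converge, and the assertions follow. ∎

Impulse responses of stable rational systems are dense in $L^1$. Along an approximating sequence, $\sigma_{r+1}^\nu\to\sigma_{r+1}$ and $\delta_r^\nu\to\delta_r$. Also $\limsup K_r^\nu\le K_r$, because the constraint defining $K_r$ is strict. Lemma 9 now completes the proof of Theorem 1. ∎

### Proof of Corollary 2

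Put $k=k(r)$. For $k<j\le r$ we have $\log(\sigma_j/\sigma_{j+1})<(r+1)^{-2}$. Therefore
$$\sigma_{r+1}\le\sigma_{k+1}\le e^{1/(r+1)}\sigma_{r+1}.\tag{9}$$
Moreover $K_k\le K_r$, and $1/\delta_k\le(r+1)^2\le K^4$ by (6). Apply (4) at order $k$. ∎

### Singular perturbation approximation

For rational $G$, Theorem 1 and Corollary 2 also hold for singular perturbation approximation. Its error norm equals that of balanced truncation of the reciprocal system $(A^{-1},A^{-1}B,-CA^{-1})$, which is balanced with the same $\Sigma$ [9].

Indicate the frequency by a superscript, and put $L=\operatorname{diag}(I,-I)$. At frequency $-1/\omega$, the matrices $\mathcal B$ and $X$ of the reciprocal system are $-X^{[0]}L$ and $-i\omega X^{[\omega]}$. Its function $\Psi$ is therefore
$$I+i\omega L(X^{[0]})^*RX^{[\omega]}=(\Psi^{[0]})^\sim\Psi^{[\omega]}.$$
The equality is Lemma 5, since $\mathcal A^{[\omega]}X^{[0]}+\mathcal B=-i\omega X^{[0]}L$. The proof above then applies with $2\ell$ in place of $\ell$.

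## 7. Proof of the lower bounds

### The error at zero frequency

Let $G$ be real, scalar and rational. Then $H_h$ is self-adjoint. Order its eigenvalues so that $|\lambda_j|=\sigma_j$. For admissible $r$,
$$G(0)-G_r(0)=2\sum_{j>r}\lambda_j.\tag{10}$$
This identity is known; see the proof of Theorem 3.1 in [14]. To check it, take the $w_j$ to be real eigenfunctions. Apply (7) to $w_j$ and pair with $w_i$. This gives
$$\Lambda A_r+A_r\Lambda=-B_rC_r,\qquad\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r).$$
Hence $G_r(0)=-\operatorname{tr}(A_r^{-1}B_rC_r)=2\operatorname{tr}\Lambda$. The same computation at full order gives $G(0)=2\operatorname{tr}H_h$.

### The examples

We perturb an all-pass system so that truncation discards exactly the negative eigenvalues. Let $n=2r$, $0<\eta\le1$ and $a_j=e^{(j-1)\eta}$. Define
$$\Theta(s)=\prod_{j=1}^n\frac{s-a_j}{s+a_j},\qquad F(s)=\sum_{j=1}^n\frac{2a_j}{s+a_j},\qquad G=\Theta-1+\frac\eta{8\pi}F.$$

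**Lemma 10.** *Put $\mu=\frac14e^{-\pi^2/\eta}$. The Hankel operator of $G$ has rank $n$, with $r$ eigenvalues in $[1+\mu,\frac32]$ and $r$ in $[-1+\mu,-\frac12]$. Moreover,*
$$\delta_r\ge\mu,\qquad\|G-G_r\|_\infty\ge r,\qquad E_r\le3,\qquad\varkappa\le e^{n\eta},\qquad N(h)\le2n^{3/4}e^{n\eta}.$$

*Proof. Eigenvalues.* Let $V$ be the span of the functions $\varphi_j(\tau)=\sqrt{2a_j}\,e^{-a_j\tau}$. The Hankel operator of $\Theta-1$ is self-adjoint with range $V$. Its nonzero singular values equal $1$, because $\Theta$ is all-pass [3]. Its trace is $(\Theta(0)-1)/2=0$. So it has the eigenvalues $1$ and $-1$, each $r$ times.

The Hankel operator of $F$ is $\sum_j\varphi_j\otimes\varphi_j$. Its eigenvalues on $V$ are those of the Toeplitz matrix
$$\langle\varphi_i,\varphi_j\rangle=\operatorname{sech}\big((i-j)\eta/2\big).$$
By Poisson summation, its symbol is
$$\sum_{k\in\mathbb Z}\operatorname{sech}(k\eta/2)\,e^{ik\theta}=\frac{2\pi}\eta\sum_{k\in\mathbb Z}\operatorname{sech}\frac{\pi(\theta+2\pi k)}\eta,\qquad|\theta|\le\pi.$$
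The left side is at most $1+2\pi/\eta\le4\pi/\eta$. The right side is at least $(2\pi/\eta)e^{-\pi^2/\eta}$. Hence the Hankel operator of $\eta F/(8\pi)$ lies between $\mu I$ and $\frac12I$ on $V$.

Weyl's inequalities give the stated intervals, and so $\delta_r\ge\mu$. Identity (10) gives $|G(0)-G_r(0)|\ge r$.

*Best approximation.* The function $\widetilde F=2\sum_{j\text{ even}}2a_j/(s+a_j)$ has degree $r$. Pairing consecutive terms gives
$$|F(i\omega)-\widetilde F(i\omega)|\le\int_0^\infty\Big|\partial_a\frac{2a}{i\omega+a}\Big|\,da\le\pi.$$
Thus $E_r\le\|G-\eta\widetilde F/(8\pi)\|_\infty\le2+\eta/8\le3$.

*Norms.* A balanced realization of $\Theta-1$ has $\Sigma=I$, so $\|\Theta-1\|_{\mathcal H_2}^2=2\sum a_j$. Also $\|F\|_{\mathcal H_2}\le\sum\sqrt{2a_j}$. Therefore
$$\|h\|_2\le\sqrt{2n}\,(1+n\eta)\,e^{n\eta/2}\le\sqrt{2n}\,e^{3n\eta/2}.$$
On $i\mathbb R$, both $|\Theta'|$ and $|F'|$ are at most $\sum2a_j/|s+a_j|^2$. Since $\|2a/(s+a)^2\|_{\mathcal H_2}=a^{-1/2}$, we get $\|\tau h\|_2=\|G'\|_{\mathcal H_2}\le2n$. The bound on $N(h)$ follows. The bound on $\varkappa$ is immediate. ∎

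### Proof of Theorem 3

For (b), take $\eta=1/n$. For (a), take
$$\eta=\frac{\pi^2}{\log(1/(4\delta))}\le1,\qquad r=\Big\lfloor\frac{\log K}{8\eta}\Big\rfloor\ge1.$$
Then $\mu=\delta$, $n\eta\le\frac14\log K$ and $n\le(\log K)^2/(4\pi^2)$. Since $\sigma_{r+1}\ge\frac12$,
$$\max\{K_r,n\varkappa\}\le8ne^{n\eta}\le\frac2{\pi^2}K^{1/4}\log^2K\le K.$$
Finally,
$$\frac{\|G-G_r\|_\infty}{E_r}\ge\frac r3\ge\frac{\log K\,\log(1/(4\delta))}{48\pi^2}\ge\frac{\log K\,\log(1/\delta)}{600}.\qquad∎$$

## 8. Proof of Theorem 4

**(a)** For $t\ge1$, let $g$ equal $h$ where $\tau\le t$ and $|h(\tau)|\le t$, and let it be zero elsewhere. Then
$$N(g)\le t^2,\qquad\|h-g\|_1\le t^{-\alpha}\|\tau^\alpha h\|_1+t^{1-p}\|h\|_p^p.$$
Hence $K_r$ grows at most like a power of $1/\sigma_{r+1}$. By (6), $\log(r+2)\lesssim\log2K_r$. Now apply Corollary 2.

**(b)** Let $r$ be admissible and put $k=k(r)$. For a rational system, $G_k$ is a balanced truncation of $G_r$, whose Hankel singular values are $\sigma_1,\dots,\sigma_r$. So (3) gives
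$$\|G_r-G_k\|_\infty\le2(r-k)\sigma_{k+1}.$$
Lemma 9, applied at both orders, extends this inequality to $h\in L^1$. By (9), its right side is at most
$$2e\Big(1-\frac{k+1}{r+1}\Big)(r+1)\sigma_{r+1}.$$

If $j\sigma_j\to0$, this tends to zero. Suppose instead that $j\sigma_j$ has a positive limit. By (9), $k\to\infty$ and $\sigma_{k+1}/\sigma_{r+1}\to1$. Hence $(k+1)/(r+1)\to1$, and the bound again tends to zero. Combine this with (a).

**(c)** For even $n$, let $g_n$ be the impulse response of Lemma 10 with $\eta=1/n$. A time rescaling $g(\tau)\mapsto\beta g(\beta\tau)$ preserves $N(g)$ and the Hankel eigenvalues. We may therefore assume
$$\|g_n\|_2=\|\tau g_n\|_2\le6n^{3/4},\qquad\|g_n\|_1\le12n^{3/4}.$$
We choose even integers $n_1<n_2<\cdots$ inductively. Write
$$m_i=n_1+\dots+n_i,\qquad m_0=0,\qquad h^i=\sum_{l\le i}g_{n_l}/n_l.$$

Suppose that $n=n_i\ge12m$, where $m=m_{i-1}$. The operator $H_{h^i}$ differs from $H_{g_n}/n$ by a self-adjoint operator of rank at most $m$. Such a perturbation changes the number of eigenvalues in any interval by at most $m$. By Lemma 10, $H_{h^i}$ therefore has

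* at least $n/2-m$ eigenvalues in $[-1/n,-1/(2n)]$;
* at most $m$ eigenvalues in $(0,1/n]$;
* at least $n/2-m$ eigenvalues above $1/n$.

Let $r_i$ be the number of its eigenvalues of modulus greater than $1/n$. Then $r_i\ge n/3$, and $r_i$ is admissible. The sum of the discarded eigenvalues is at most
$$-\frac{n/2-m}{2n}+\frac mn\le-\frac18.$$
By (10), the truncation error of $h^i$ at order $r_i$ is at least $1/4$.

By Lemma 9, there is $\gamma_i>0$ such that every kernel within $L^1$ distance $\gamma_i$ of $h^i$ has $r_i$ admissible, with truncation error above $1/5$. Choose each $n_i\ge12m_{i-1}$ so large that
$$12n_i^{-1/4}\le2^{-i}\min\{1,\gamma_1,\dots,\gamma_{i-1}\}.$$
Then $h=\sum_ig_{n_i}/n_i$ satisfies $h,\tau h\in L^2$, so it is tame. Also $\|h-h^i\|_1<\gamma_i$ for every $i$. Its truncation error thus exceeds $1/5$ at each order $r_i$, and $r_i\to\infty$.

Finally, let $m_{i-1}<j\le m_i$. Since $H_{h^{i-1}}$ has rank at most $m_{i-1}$, and $m_i\le2n_i$,
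$$\sigma_j\le\|H_{h-h^{i-1}}\|\le\frac32\sum_{l\ge i}\frac1{n_l}\le\frac3{n_i}\le\frac6j.\qquad∎$$

**Scope.** The absolute constants in Theorem 1 have not been optimized, and (3) remains the better estimate when the singular values decay rapidly. Sharpness of (4) is proved in the range of Theorem 3(a). I do not know whether tameness is needed for the convergence statements in Theorem 4.
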